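\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{On a short proof of the large deviation principle for 1d cubic NLS with rough Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Fan and Ye \cite{FY} for weakly nonlinear cubic NLS on the circle, in the full range of polynomially decaying Gaussian data. The nonlinear part of the proof is elementary and deterministic. It also extends the time scale from $\epsilon^{-1}$ to $o(\epsilon^{-2})$.
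\end{abstract}

\section{Introduction}
\subsection{Statement of results}
Let $\T=\mathbb{R}/2\pi\Z$ and $\epsilon>0$. We study the solution of
\begin{equation}\label{eq:nls}
\begin{cases}
iu_t+\Delta u=\epsilon^2|u|^2u,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
issued from the Gaussian Fourier series
\begin{equation}\label{eq:data}
u_0(x)=\sum_{n\in\Z}c_ng_ne^{inx}.
\end{equation}
The $g_n$ are independent standard complex Gaussians. The $c_n$ are deterministic, not all zero, and satisfy
\begin{equation}\label{eq:decay}
\sum_n\jb{n}^{2s}|c_n|^2<\infty\quad\text{for some }s>0.
\end{equation}
The main example is $c_n=\jb{n}^{-(\frac12+\theta)}$ with any $\theta>0$, for which one can take $s=\theta/2$.

\begin{thm}\label{thm:main}
Let $u$ solve \eqref{eq:nls} with data \eqref{eq:data}, and assume \eqref{eq:decay}. Let $T_\epsilon>0$ satisfy $\epsilon^2T_\epsilon\to0$ as $\epsilon\to0^+$. Then for every $z_0>0$,
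\begin{equation}\label{eq:ldp}
\lim_{\epsilon\to0^+}\epsilon\ln\PP\big(\|u\|_{L^\infty([0,T_\epsilon]\times\T)}>z_0\epsilon^{-\frac12}\big)=-\frac{z_0^2}{\sum_n|c_n|^2}.
\end{equation}
\end{thm}

\begin{rem}
The case $c_n=\jb{n}^{-(\frac12+\theta)}$, $T_\epsilon\approx\epsilon^{-1}$ is \cite[Theorem 1.1]{FY}. Fan and Ye observe that their method reaches $c\epsilon^{-1}|\ln\epsilon|$ for small $c$, and they ask about longer times. Like their theorem, \eqref{eq:ldp} concerns the maximum over a time interval. We make no claim about the lower bound at a prescribed positive time, which is treated for smoother data in \cite{GGKS,LW}.
\end{rem}

\subsection{Background and motivation}
The problem comes from the study of rogue waves. Garrido, Grande, Kurianski and Staffilani \cite{GGKS} proved the fixed time version of \eqref{eq:ldp} for $t\lesssim\epsilon^{-1}$ and exponentially decaying $c_n$. Liang and Wang \cite{LW} weakened the assumption to $(c_n)\in\ell^1$ by working in the Wiener algebra. Fan and Ye \cite{FY} reached every $\theta>0$, which includes data outside that algebra.

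All three proofs compare $u$ with the explicit solution of the resonant system. In \cite{FY} the difference is measured in a Sobolev space of order above $\frac12$. This calls for the random data local theory in $X^{s,b}$ spaces, hypercontractivity bounds made uniform in time, and a case analysis of weighted multilinear sums.

Our proof needs none of these tools, and it does not use the resonant approximation. It rests on three observations.
\begin{itemize}
\item It is enough to follow $u$ until $|u|$ first reaches the level $z=z_0\epsilon^{-1/2}$. Up to that time the bound $\||u|^2u\|_{L^2}\le z^3$ is free.
\item The normal form correction maps $\ell^2\times\ell^2\times\ell^2$ to $\ell^1$, by the inequalities of H\"older and Young. So the errors are small in the Wiener algebra even when the solution does not belong to it.
\item No nonlinear phase has to be tracked. For the large Fourier modes only the moduli matter, and the small modes follow the free flow up to a common phase.
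\end{itemize}

Several ingredients are borrowed. The gauge transform and the integration by parts in time are those used in \cite{GGKS,LW,FY}. This technique is older: see \cite{BIT,GKO}, and see \cite{EZ} for normal form estimates for NLS in $\ell^p$ spaces. The lower bound by a single Gaussian and the upper bound by a sum of moduli come from \cite{GGKS}. Discarding the phases to get upper bounds over long times is also part of the work of Berforini D'Aquino and Grande on KdV \cite{BDG}, which builds on \cite{BGMS}. They reach all polynomial time scales for regular data and expect the same for cubic NLS. The threshold $|c_n|^2=\epsilon$, at which we split the modes, occurs in the cumulant estimates of \cite{LW}. Finally, bounding a random series by Sobolev embedding and high moments is standard, see for example \cite{BT}.

\subsection{Notation}
Both $\T$ and $\T^2$ carry Lebesgue measure normalized to have mass one. We write $\jb{n}=(1+n^2)^{1/2}$ and $\sigma=(\sum_n|c_n|^2)^{1/2}$. For $\Lambda\subset\Z$, $P_{\Lambda^c}$ is the projection onto the frequencies outside $\Lambda$. A free wave $e^{it\Delta}f=\sum_n\hat f(n)e^{i(nx-n^2t)}$ is $2\pi$-periodic in $t$, and we view it as a function on $\T^2$. A dot denotes a time derivative, and $A\lesssim B$ means $A\le CB$ with $C$ an absolute constant.

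\section{Preliminary}
\subsection{The $L^2$ flow}
The only result on NLS that we quote is Bourgain's theorem \cite{Bou}, which is already needed to define $u$. For $u_0\in L^2(\T)$, \eqref{eq:nls} has a unique global solution in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$. Its $L^2$ norm is conserved, it is smooth if $u_0$ is smooth, and $u_0\mapsto u$ is continuous from $L^2$ to $C([0,T];L^2)$ for each $T>0$.

The set $\{f:\|f\|_{L^\infty}\le z\}$ is closed in $L^2(\T)$. Hence, for $u\in C([0,T];L^2)$,
\begin{equation}\label{eq:closed}
\|u\|_{L^\infty([0,T]\times\T)}\le z\iff\|u(t)\|_{L^\infty}\le z\ \text{ for every }t\in[0,T],
\end{equation}
and this condition is closed in $C([0,T];L^2)$. In particular the event in \eqref{eq:ldp} is measurable.

\subsection{Complex Gaussians}
A standard complex Gaussian $g$ satisfies, for $r\ge0$, $p\in\mathbb{N}$ and $\lambda<1$,
\begin{equation}\label{eq:gauss}
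\PP(|g|>r)=e^{-r^2},\qquad\EE|g|^{2p}=p!,\qquad\EE e^{\lambda|g|^2}=(1-\lambda)^{-1}.
\end{equation}
If $b\in\ell^2$, then $\sum_nb_ng_n$ has the law of $\|b\|_{\ell^2}\,g$. The same holds for the value, at almost every point, of a Fourier series with coefficients $b_ng_n$.

\section{An overview of the proof}
We separate the probability from the dynamics. On the probabilistic side there are just two random variables. With $\Lambda_\epsilon=\{n:|c_n|^2>\epsilon\}$, they are
\begin{equation}\label{eq:QY}
Q_\epsilon=\sum_n\min(\epsilon,|c_n|^2)\,|g_n|^2,\qquad
Y_\epsilon=\|e^{it\Delta}P_{\Lambda_\epsilon^c}u_0\|_{L^\infty(\T^2)}.
\end{equation}

\begin{lem}\label{lem:prob}
Assume \eqref{eq:decay}. For all $y,\delta>0$,
\begin{align}
\limsup_{\epsilon\to0^+}\epsilon\ln\PP(Q_\epsilon>y^2)&\le-y^2,\label{eq:Q}\\
\lim_{\epsilon\to0^+}\epsilon\ln\PP(Y_\epsilon>\delta\epsilon^{-\frac12})&=-\infty.\label{eq:Y}
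\end{align}
\end{lem}

On the dynamical side we have a criterion, valid for any $L^2$ datum, for the solution to stay below a given level.

\begin{lem}\label{lem:det}
There is an absolute constant $C_0>0$ with the following property. Let $u$ solve \eqref{eq:nls} with $u_0=\sum_na_ne^{inx}\in L^2(\T)$. Let $T>0$, $0<z\le\epsilon^{-1}$, $\Lambda\subset\Z$, and put
\[
M=\sum_{n\in\Lambda}|a_n|+4\epsilon^2T\sum_{n\notin\Lambda}|a_n|^3+\|e^{it\Delta}P_{\Lambda^c}u_0\|_{L^\infty(\T^2)}.
\]
If
\begin{equation}\label{eq:criterion}
M+C_0(\epsilon^2z^3+\epsilon^4Tz^5)<z,
\end{equation}
then $\|u\|_{L^\infty([0,T]\times\T)}\le z$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Lemmas \ref{lem:prob} and \ref{lem:det}]
Let $z=z_0\epsilon^{-1/2}$, and let $A_\epsilon$ be the event in \eqref{eq:ldp}.

The lower bound comes from time zero. By \eqref{eq:closed}, Fubini's theorem and \eqref{eq:gauss},
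\[
\PP(A_\epsilon)\ge\PP(\|u_0\|_{L^\infty}>z)\ge\EE\int_\T\mathbf{1}_{\{|u_0(x)|>z\}}\,dx=e^{-z_0^2/(\sigma^2\epsilon)}.
\]

For the upper bound, fix $0<\delta<z_0/2$ and let $y=(z_0-2\delta)/\sigma$. Suppose that $Q_\epsilon\le y^2$ and $Y_\epsilon\le\delta\epsilon^{-1/2}$. With $a_n=c_ng_n$ we have
\[
Q_\epsilon=\epsilon\sum_{n\in\Lambda_\epsilon}|g_n|^2+\sum_{n\notin\Lambda_\epsilon}|a_n|^2.
\]
So the Cauchy--Schwarz inequality and the inclusion $\ell^2\subset\ell^3$ give
\[
\sum_{n\in\Lambda_\epsilon}|a_n|\le\sigma y\epsilon^{-\frac12}=(z_0-2\delta)\epsilon^{-\frac12},\qquad\sum_{n\notin\Lambda_\epsilon}|a_n|^3\le y^3.
\]
For $\Lambda=\Lambda_\epsilon$ and $T=T_\epsilon$, the left side of \eqref{eq:criterion} is therefore at most
\[
(z_0-\delta)\epsilon^{-\frac12}+4y^3\epsilon^2T_\epsilon+C_0\big(z_0^3\epsilon+z_0^5\epsilon^2T_\epsilon\big)\epsilon^{-\frac12}.
\]
This quantity is deterministic, and it is less than $z$ for small $\epsilon$ because $\epsilon^2T_\epsilon\to0$. Also $z\le\epsilon^{-1}$ for small $\epsilon$. By Lemma \ref{lem:det}, $A_\epsilon$ does not occur. Thus, for small $\epsilon$,
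\[
\PP(A_\epsilon)\le\PP(Q_\epsilon>y^2)+\PP(Y_\epsilon>\delta\epsilon^{-\frac12}).
\]
Lemma \ref{lem:prob} gives $\limsup_{\epsilon\to0^+}\epsilon\ln\PP(A_\epsilon)\le-(z_0-2\delta)^2/\sigma^2$, and we let $\delta\to0$.
\end{proof}

Two facts lie behind Lemma \ref{lem:det}. One is a normal form reduction: as long as $u$ is bounded, its modes obey decoupled equations, up to errors that are summable in $n$.

\begin{lem}\label{lem:nf}
Let $u$ be a smooth solution of \eqref{eq:nls} with $|u|\le z\le\epsilon^{-1}$ on $[0,\tau]\times\T$. Let $m=\|u_0\|_{L^2}^2$, and define $w=(w_n)$ by
\begin{equation}\label{eq:w}
u(t,x)=e^{-2i\epsilon^2mt}\sum_nw_n(t)e^{i(nx-n^2t)}.
\end{equation}
Then there are $v_n\in C^1([0,\tau])$ and $R_n\in C([0,\tau])$ such that, at each time in $[0,\tau]$,
\begin{equation}\label{eq:nf}
\dot v_n=i\epsilon^2|v_n|^2v_n+R_n,\qquad\|v-w\|_{\ell^1}\lesssim\epsilon^2z^3,\qquad\|R\|_{\ell^1}\lesssim\epsilon^4z^5.
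\end{equation}
\end{lem}

The other is an estimate for a single such equation.

\begin{lem}\label{lem:ode}
Let $v\in C^1([0,\tau];\mathbb{C})$ solve $\dot v=i\epsilon^2|v|^2v+R$. Let $a\in\mathbb{C}$ and $\rho=|v(0)-a|+\int_0^\tau|R|\,dt$. Then
\begin{equation}\label{eq:ode}
|v(\tau)|\le|a|+\rho,\qquad|v(\tau)-a|\le4\epsilon^2\tau|a|^3+3\rho.
\end{equation}
\end{lem}

Section \ref{sec:prob} contains the proof of Lemma \ref{lem:prob}, and Section \ref{sec:det} those of the three deterministic lemmas.

\section{Large deviation bounds for the data and the linear flow}\label{sec:prob}
\subsection{Proof of \eqref{eq:Q}}
Fix $0<\lambda<1$ and let $\mu_n=\min(1,|c_n|^2/\epsilon)$. By independence, \eqref{eq:gauss}, and the inequality $-\ln(1-r)\le r/(1-r)$ for $0\le r<1$,
\[
\epsilon\ln\EE e^{\lambda Q_\epsilon/\epsilon}=-\epsilon\sum_n\ln(1-\lambda\mu_n)\le\frac{\lambda}{1-\lambda}\sum_n\min(\epsilon,|c_n|^2).
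\]
The last sum tends to $0$ with $\epsilon$, by dominated convergence. Markov's inequality gives $\limsup_{\epsilon\to0^+}\epsilon\ln\PP(Q_\epsilon>y^2)\le-\lambda y^2$. Now let $\lambda\to1$.\qed

\subsection{Proof of \eqref{eq:Y}}
Let
\[
G=(1-\partial_t^2-\partial_x^2)^{s/4}e^{it\Delta}P_{\Lambda_\epsilon^c}u_0=\sum_{n\notin\Lambda_\epsilon}(1+n^2+n^4)^{s/4}c_ng_ne^{i(nx-n^2t)}.
\]
At almost every $(t,x)$ this is a complex Gaussian of variance at most
\[
\gamma_\epsilon=\sum_{n:\,|c_n|^2\le\epsilon}\jb{n}^{2s}|c_n|^2,
\]
and $\gamma_\epsilon\to0$ by \eqref{eq:decay} and dominated convergence.

Let $q=2+4/s$, so that $\frac s2>\frac2q$. Sobolev embedding on $\T^2$ gives $Y_\epsilon\le C_s\|G\|_{L^q(\T^2)}$, with $C_s$ depending only on $s$. For any integer $p\ge q/2$ we have $\|G\|_{L^q}\le\|G\|_{L^{2p}}$, so by \eqref{eq:gauss}
\[
\EE Y_\epsilon^{2p}\le C_s^{2p}\int_{\T^2}\EE|G|^{2p}\le(C_s^2\,p\,\gamma_\epsilon)^p.
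\]
For small $\epsilon$ we may take $p=\lceil\epsilon^{-1}\rceil\le2\epsilon^{-1}$, and Markov's inequality yields
\[
\PP(Y_\epsilon>\delta\epsilon^{-\frac12})\le(2C_s^2\gamma_\epsilon\delta^{-2})^{\lceil\epsilon^{-1}\rceil}.
\]
Since $\gamma_\epsilon\to0$, this proves \eqref{eq:Y}.\qed

\section{Control of the nonlinear flow}\label{sec:det}
\subsection{Proof of Lemma \ref{lem:det} from Lemmas \ref{lem:nf} and \ref{lem:ode}}
The Fej\'er means of $u_0$ converge to $u_0$ in $L^2$. They are convolutions of $u_0$ with probability densities, so passing to them increases none of the three terms of $M$. Since the flow is continuous and \eqref{eq:closed} is a closed condition, we may assume that $u_0$ is a trigonometric polynomial. Then $u$ is smooth and $\|u_0\|_{L^\infty}\le M<z$.

If the conclusion fails, there is a first time $\tau\in(0,T]$ with $\|u(\tau)\|_{L^\infty}=z$. Apply Lemma \ref{lem:nf} on $[0,\tau]$, and let $\rho_n=|v_n(0)-a_n|+\int_0^\tau|R_n|\,dt$. Since $w_n(0)=a_n$, \eqref{eq:nf} gives
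\begin{equation}\label{eq:rho}
\|w(\tau)-v(\tau)\|_{\ell^1}+3\sum_n\rho_n\le C_0(\epsilon^2z^3+\epsilon^4Tz^5)
\end{equation}
for an absolute constant $C_0$, which we take as the constant of the lemma. By \eqref{eq:w} and the triangle inequality,
\begin{align*}
\|u(\tau)\|_{L^\infty}\le{}&\|w(\tau)-v(\tau)\|_{\ell^1}+\sum_{n\in\Lambda}|v_n(\tau)|\\
&+\sum_{n\notin\Lambda}|v_n(\tau)-a_n|+\|e^{i\tau\Delta}P_{\Lambda^c}u_0\|_{L^\infty}.
\end{align*}
Use the first bound in \eqref{eq:ode} for $n\in\Lambda$ and the second for $n\notin\Lambda$. Together with \eqref{eq:rho} and \eqref{eq:criterion}, this gives
\[
\|u(\tau)\|_{L^\infty}\le M+\|w(\tau)-v(\tau)\|_{\ell^1}+3\sum_n\rho_n<z,
\]
which contradicts the choice of $\tau$.\qed

\subsection{Proof of Lemma \ref{lem:nf}}
Substituting \eqref{eq:w} into \eqref{eq:nls}, we find
\begin{equation}\label{eq:wdot}
e^{-2i\epsilon^2mt}\sum_ni\dot w_ne^{i(nx-n^2t)}=\epsilon^2(|u|^2-2m)u.
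\end{equation}
On $[0,\tau]$ we have $|u|\le z$ and $m=\sum_n|w_n|^2\le z^2$. So Plancherel's theorem gives
\begin{equation}\label{eq:l2}
\|w\|_{\ell^2}\le z,\qquad\|\dot w\|_{\ell^2}\le2\epsilon^2z^3.
\end{equation}

For $n=n_1-n_2+n_3$, put
\[
\Omega=n^2-n_1^2+n_2^2-n_3^2=2(n_1-n_2)(n_3-n_2),
\]
and let $\Gamma_n$ be the set of such triples with $\Omega\ne0$. In the $n$-th coefficient of the cubic term, the remaining triples are those with $n_2=n_1$ or $n_2=n_3$, and they contribute $2mw_n-|w_n|^2w_n$. Thus \eqref{eq:wdot} reads
\begin{equation}\label{eq:modes}
\dot w_n=i\epsilon^2|w_n|^2w_n-i\epsilon^2\sum_{\Gamma_n}e^{it\Omega}w_{n_1}\overline{w_{n_2}}w_{n_3}.
\end{equation}

For sequences $f,h,k$ define
\[
B_t(f,h,k)_n=\sum_{\Gamma_n}\frac{e^{it\Omega}}{\Omega}f_{n_1}\overline{h_{n_2}}k_{n_3}.
\]
Let $\kappa_j=1/|j|$ for $j\ne0$ and $\kappa_0=0$, so that $\kappa\in\ell^{4/3}$. We sum first in $n_1$ and $n_3$, and then apply H\"older's inequality and Young's inequality $\ell^{4/3}*\ell^2\subset\ell^4$:
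\begin{equation}\label{eq:tri}
\begin{aligned}
\|B_t(f,h,k)\|_{\ell^1}&\le\sum_{n_2}(\kappa*|f|)_{n_2}\,|h_{n_2}|\,(\kappa*|k|)_{n_2}\\
&\le\big\|\kappa*|f|\big\|_{\ell^4}\,\|h\|_{\ell^2}\,\big\|\kappa*|k|\big\|_{\ell^4}
\lesssim\|f\|_{\ell^2}\|h\|_{\ell^2}\|k\|_{\ell^2}.
\end{aligned}
\end{equation}

Now set $v=w+\epsilon^2B_t(w,w,w)$. By \eqref{eq:l2} and \eqref{eq:tri}, $\|v-w\|_{\ell^1}\lesssim\epsilon^2z^3$. Since $\epsilon z\le1$, it follows that $|v_n|+|w_n|\lesssim z$. As $u$ is smooth, we may differentiate $v_n$ term by term. The terms in which the derivative hits $e^{it\Omega}$ cancel the sum in \eqref{eq:modes}. What remains is $\dot v_n=i\epsilon^2|v_n|^2v_n+R_n$, where
\begin{align*}
R_n={}&\epsilon^2\big(B_t(\dot w,w,w)+B_t(w,\dot w,w)+B_t(w,w,\dot w)\big)_n\\
&+i\epsilon^2\big(|w_n|^2w_n-|v_n|^2v_n\big).
\end{align*}
Using \eqref{eq:l2} and \eqref{eq:tri} once more, we obtain
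\[
\|R\|_{\ell^1}\lesssim\epsilon^2z^2\|\dot w\|_{\ell^2}+\epsilon^2z^2\|v-w\|_{\ell^1}\lesssim\epsilon^4z^5,
\]
which completes the proof of \eqref{eq:nf}.\qed

\subsection{Proof of Lemma \ref{lem:ode}}
Let $\phi(t)=\epsilon^2\int_0^t|v|^2$. Then $\frac{d}{dt}(e^{-i\phi}v)=e^{-i\phi}R$, so
\[
|v(t)-e^{i\phi(t)}a|\le\rho\qquad\text{for }0\le t\le\tau.
\]
Hence $|v|\le|a|+\rho$ on $[0,\tau]$, which gives the first bound. If $|a|\le\rho$, then $|v(\tau)-a|\le2|a|+\rho\le3\rho$. If $|a|>\rho$, then $|v|\le2|a|$ on $[0,\tau]$, and therefore
\[
|v(\tau)-a|\le|a|\phi(\tau)+\rho\le4\epsilon^2\tau|a|^3+\rho.
\]
The second bound holds in both cases.\qed

\end{document}
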